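\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cont}{Continuation Principle}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CP{{\mathbb C\mathbb P}}
\begin{document}

\title{Weyl Curvature, Harmonic Spinors, and Moment Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun showed that K\"ahler-Einstein metrics on del Pezzo surfaces minimize the Weyl functional among conformal classes of symplectic type, and that Hermitian Einstein metrics do so in the presence of a torus symmetry. We give short proofs of both results, including the sharp inequality behind the first and all cases of equality. The first is derived from one equation for the canonical spinor, without quoting Taubes's non-vanishing theorem. The second, whose original proof relies on machine computation, is reduced to factoring a cubic.
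\end{abstract}

On a compact oriented Riemannian $4$-manifold $(M,g)$, the Weyl curvature splits as $W=W_++W_-$, and the {\em Weyl functional}
$$\mathscr W([g])=\int_M|W|^2d\mu=2\int_M|W_+|^2d\mu-12\pi^2\tau(M)$$
depends only on the conformal class $[g]$. Minimizing it is therefore the same as minimizing $\int|W_+|^2d\mu$. The Fubini-Study metric is a minimizer \cite{AHS}, and Kobayashi \cite{kob} found evidence that the standard metric on $S^2\times S^2$ is another. Gursky \cite{gursky} then proved that every K\"ahler-Einstein metric of positive scalar curvature is a minimizer among conformal classes of positive Yamabe constant.

LeBrun \cite{leb} replaced Gursky's hypothesis by a symplectic one. The oriented manifold $M$ underlying a del Pezzo surface is $S^2\times S^2$ or $\CP_2\#k\overline{\CP}_2$ with $0\leq k\leq8$. It has $b_+=1$, so each conformal class carries a non-zero harmonic self-dual $2$-form $\omega$, unique up to a constant factor. The class is {\em of symplectic type} if $\omega$ has no zeros, and $c_1$ then denotes the first Chern class of $(M,\omega)$. Throughout, complex structures and symplectic forms are compatible with the orientation. The main results of \cite{leb} are the following.

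\begin{main}\label{A}
If $M$ underlies a del Pezzo surface and $[g]$ is of symplectic type, then
$$\int_M|W_+|^2d\mu\geq\frac{4\pi^2}{3}\,\frac{(c_1\cdot[\omega])^2}{[\omega]^2}.$$
Equality holds exactly when $[g]$ contains a K\"ahler metric of constant scalar curvature, and that constant is then positive.
\end{main}

\begin{main}\label{B}
Under the same hypotheses,
$$\int_M|W_+|^2d\mu\geq\frac{4\pi^2}{3}(2\chi+3\tau)(M),$$
and equality holds exactly when $[g]$ contains a K\"ahler-Einstein metric.
\end{main}

The one- and two-point blow-ups of $\CP_2$ have no K\"ahler-Einstein metrics, but they do carry toric Hermitian Einstein metrics \cite{page,clw}. These are covered by the third result.

\begin{main}\label{C}
Let $h$ be a $T^2$-invariant Hermitian Einstein metric on a toric del Pezzo surface. Among $T^2$-invariant conformal classes of symplectic type, $\mathscr W$ attains its minimum at $[h]$, and every minimizer is a pull-back of $[h]$ by a diffeomorphism.
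\end{main}

We deduce all three theorems from one inequality, Lemma \ref{test}, which involves a positive test function $f$. That lemma recasts the pointwise estimate and the Cauchy-Schwarz arguments of \cite{leb}.

For Theorems \ref{A} and \ref{B}, $f$ is constant and the outline is LeBrun's. The gain here is one of economy. His proof quotes Blair's formula \cite{blair} for the total Hermitian scalar curvature and Taubes's theorem \cite{taubes}, and then analyzes the chambers of the Seiberg-Witten invariant. In \S\S\ref{ak}--\ref{dp} we obtain what is needed directly from equation \eqref{ground} and one explicit homotopy. The canonical spinor and the idea of Lemma \ref{unique} are due to Taubes \cite{taubes,taubes2}; see also \cite{ht}. Gauge theory remains, but only its basic continuation principle is quoted.

For Theorem \ref{C} the method is different. In \cite{leb}, $f$ is the $L^2$ projection of the Hermitian scalar curvature to the Hamiltonians of the torus. One must then know that this projection is non-negative, and that its normalized energy has a unique critical point on the K\"ahler cone. These facts are imported from \cite{lebhem10,lebuniq}, where they are checked surface by surface, with machine assistance. In \S\ref{toric} we instead take $f$ to be a Hamiltonian for the Einstein metric's own extremal vector field, normalized to have a prescribed range. Positivity is then automatic, and the comparison splits into one-variable problems, one for each vertex of the moment polygon. No formula for the K\"ahler class of the Einstein metric is needed, nor is the list of toric del Pezzo surfaces.

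\section{Almost-K\"ahler Metrics and Spinors}\label{ak}

Given a conformal class of symplectic type, let $g$ be the representative for which $|\omega|^2=2$. Then $\omega=g(J\cdot,\cdot)$ for an almost-complex structure $J$, and $d\mu=\omega^2/2$. The pair $(g,\omega)$ is {\em almost-K\"ahler}, and is K\"ahler iff $\nabla\omega=0$. If $s$ is the scalar curvature, the {\em Hermitian scalar curvature} is
$$\varsigma=s+\tfrac12|\nabla\omega|^2 .$$
We regard $W_+$ as a trace-free symmetric endomorphism of $\Lambda^+$, and $|W_+|^2$ is the sum of the squares of its eigenvalues. K\"ahler metrics satisfy $24|W_+|^2=s^2$.

\begin{lem}\label{test}
For every smooth function $f>0$ on a compact almost-K\"ahler $4$-manifold,
$$24\int_M|W_+|^2d\mu\geq\int_M(2f\varsigma-f^2)\,d\mu ,$$
with equality iff $(g,\omega)$ is K\"ahler and $s=f$.
\end{lem}

\begin{proof}
Pair the Weitzenb\"ock formula $\nabla^*\nabla\omega-2W_+(\omega)+\frac s3\omega=0$ with $\omega$. Since $|\omega|$ is constant, this gives $3W_+(\omega,\omega)=\varsigma+|\nabla\omega|^2$. The eigenvalues of $W_+$ are at most $\sqrt{2/3}\,|W_+|$, so $w=2\sqrt6\,|W_+|$ satisfies $w-\varsigma\geq|\nabla\omega|^2$. Hence
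$$w^2-(2f\varsigma-f^2)=(w-f)^2+2f(w-\varsigma)\geq0 .$$
Equality everywhere forces $w=f=\varsigma$ and $\nabla\omega=0$. The converse follows from $24|W_+|^2=s^2$.
\end{proof}

Now $J$ determines a spin$^c$ structure with determinant line bundle $K^{-1}$ and positive spinor bundle $\mathbb C\oplus K^{-1}$. Let $\Phi_0=(1,0)$. Clifford multiplication by $\omega$ is $-2i$ on the first summand and $2i$ on the second, and $|\psi\cdot\Phi|^2=2|\psi|^2|\Phi|^2$ for real $\psi\in\Lambda^+$. Define $q(\Phi)\in\Lambda^+$ by
$$\langle q(\Phi),\psi\rangle=\langle i\psi\cdot\Phi,\Phi\rangle ,$$
so that $q(\Phi_0)=\omega$ and $|q(\Phi)|^2=2|\Phi|^4$. The Dirac operator of a unitary connection $A$ on $K^{-1}$ satisfies
\begin{equation}\label{lich}
D_A^*D_A=\nabla_A^*\nabla_A+\tfrac s4+\tfrac12F_A^+ .
\end{equation}
There is a unique connection $A_0$ for which $\nabla_{A_0}\Phi_0\perp\Phi_0$. We omit the subscript $A_0$ from $\nabla$ and $D$, and set $R=\frac s4+\frac12F_{A_0}^+$ and $\rho=iF_{A_0}$. Thus $[\rho]=2\pi c_1$.

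\begin{lem}\label{spinor}
The spinor $\Phi_0$ satisfies
\begin{equation}\label{ground}
\nabla^*\nabla\Phi_0+R\Phi_0=0 .
\end{equation}
Moreover, $\int_M\varsigma\,d\mu=4\pi c_1\cdot[\omega]$.
\end{lem}

\begin{proof}
Differentiate $\omega\cdot\Phi_0=-2i\Phi_0$ along an orthonormal frame. Since $\nabla_k\Phi_0$ lies in the second summand, we get
$$(\nabla_k\omega)\cdot\Phi_0=-4i\nabla_k\Phi_0 .$$
Taking norms gives $|\nabla\omega|^2=8|\nabla\Phi_0|^2$. Clifford contraction gives $-4iD\Phi_0=(d\omega+d^*\omega)\cdot\Phi_0=0$, so \eqref{ground} follows from \eqref{lich}. Pairing \eqref{ground} with the unit spinor $\Phi_0$ yields $|\nabla\Phi_0|^2+\frac s4=\frac12\langle\rho,\omega\rangle$. This says that $\varsigma\,d\mu=2\rho\wedge\omega$, and we integrate.
\end{proof}

\section{Del Pezzo Surfaces}\label{dp}

To use the average of $\varsigma$ as a test function, we must show that it is positive. Keep the spin$^c$ structure of \S\ref{ak}, and fix a constant $r>0$. For any metric and any real self-dual $2$-form $\eta$, consider the Seiberg-Witten equations
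\begin{equation}\label{sw}
D_A\Phi=0,\qquad iF_A^++2r\,q(\Phi)=\eta .
\end{equation}
A solution is {\em reducible} if $\Phi\equiv0$. An irreducible solution is {\em non-degenerate} if every solution of the linearized equations is tangent to its gauge orbit. Because the spin$^c$ structure comes from an almost-complex structure, the expected dimension of the moduli space is zero. The standard cobordism argument (\cite{km}, \cite[Chapter 6]{morgan}) therefore gives the following, since a compact $1$-manifold cannot have exactly one boundary point.

\begin{cont}
Let $(g_t,\eta_t)$, $0\leq t\leq1$, be a smooth path along which \eqref{sw} has no reducible solutions. Suppose that for $t=0$ there is exactly one solution up to gauge equivalence, and that it is non-degenerate. Then there is a solution for $t=1$.
\end{cont}

\begin{lem}\label{unique}
For the almost-K\"ahler metric $g$, with $\eta=\rho^++2r\omega$ and $r$ large, $(A_0,\Phi_0)$ is the only solution of \eqref{sw} up to gauge equivalence, and it is non-degenerate.
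\end{lem}

\begin{proof}
Write an arbitrary pair as $A=A_0+2ia$ and $\Phi=\alpha\Phi_0+\beta$, where $\beta\perp\Phi_0$. Put $d_a=d+ia$ and $L=\nabla_A^*\nabla_A+R$. The second equation in \eqref{sw} is the vanishing of
$$E=d^+a-r\,(q(\Phi)-\omega),$$
so $(A_0,\Phi_0)$ is a solution. By \eqref{ground},
$$L(\alpha\Phi_0)=(d_a^*d_a\alpha)\Phi_0-2\sum_k(d_a\alpha)_k\nabla_k\Phi_0 ,$$
and the sum is orthogonal to $\Phi_0$. Using $L^2$ inner products, we deduce that
\begin{align*}
(L\Phi,\Phi)&=\|d_a\alpha\|^2-4\,\mathrm{Re}\sum_k\big((d_a\alpha)_k\nabla_k\Phi_0,\beta\big)+(L\beta,\beta)\\
&\geq\tfrac12\|d_a\alpha\|^2-C\|\beta\|^2 ,
\end{align*}
where $C=\max(8|\nabla\Phi_0|^2+|R|)$ depends only on $(g,\omega)$. Next, \eqref{lich} gives $\|D_A\Phi\|^2=(L\Phi,\Phi)+(d^+a,q(\Phi))$, while $(d^+a,\omega)=0$ by Stokes' theorem. Finally, $\langle q(\Phi),\omega\rangle=2|\Phi|^2-4|\beta|^2$, so $|q(\Phi)-\omega|^2=2(|\Phi|^2-1)^2+8|\beta|^2$. Altogether,
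\begin{multline}\label{coercive}
\|D_A\Phi\|^2-(E,q(\Phi)-\omega)=(L\Phi,\Phi)+r\|q(\Phi)-\omega\|^2\\
\geq\tfrac12\|d_a\alpha\|^2+(8r-C)\|\beta\|^2+2r\big\||\Phi|^2-1\big\|^2 .
\end{multline}

Take $8r>C$. For a solution the left side of \eqref{coercive} vanishes, so $\beta=0$, $|\alpha|=1$ and $d_a\alpha=0$. Thus $\alpha$ is a gauge transformation carrying $(A_0,\Phi_0)$ to $(A,\Phi)$.

If $(\dot a,\dot\alpha,\dot\beta)$ solves the linearized equations, insert $(a,\alpha,\beta)=(\epsilon\dot a,1+\epsilon\dot\alpha,\epsilon\dot\beta)$ in \eqref{coercive}. The left side is $O(\epsilon^3)$, so the coefficient of $\epsilon^2$ on the right vanishes. Hence $\dot\beta=0$, $\mathrm{Re}\,\dot\alpha=0$ and $d\dot\alpha+i\dot a=0$, which describes an infinitesimal gauge transformation.
\end{proof}

The next statement is Lemma 3 of \cite{leb} for del Pezzo surfaces. It also follows from the classification results of \cite{lalmcd,liu}, which we do not use.

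\begin{prop}\label{sign}
If $M$ underlies a del Pezzo surface, every conformal class of symplectic type satisfies $c_1\cdot[\omega]>0$.
\end{prop}

\begin{proof}
The intersection form is Lorentzian, and $c_1^2=2\chi+3\tau>0$, so $c_1$ and $[\omega]$ are both time-like. If the claim fails, then $[\omega]$ and $-c_1$ lie in the same convex half of the time-like cone.

Both $S^2\times S^2$ and $\CP_2\#k\overline{\CP}_2$ admit metrics of positive scalar curvature \cite{gl}. Join $g_0=g$ to such a metric $g_1$ by a path $g_t$. Take $r$ as in Lemma \ref{unique}, and let $\eta_t$ be the $g_t$-self-dual part of $(1-t)(\rho+2r\omega)$.

Suppose there is a reducible solution at time $t$. Integrating $iF_A^+=\eta_t$ against a harmonic self-dual form $\omega_t\neq0$ of $g_t$ gives
$$\big(r(1-t)[\omega]-\pi t\,c_1\big)\cdot[\omega_t]=0 .$$
This is impossible, since both factors are time-like. By Lemma \ref{unique} and the Continuation Principle, there is therefore a solution with $\Phi\not\equiv0$ at $t=1$. But $\eta_1=0$, so \eqref{lich} gives
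$$0=\int_M\big(|\nabla_A\Phi|^2+\tfrac s4|\Phi|^2+2r|\Phi|^4\big)\,d\mu_{g_1}>0 ,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{spinor}, the average of $\varsigma$ is $f=8\pi\,c_1\cdot[\omega]/[\omega]^2$, and this is positive by Proposition \ref{sign}. Lemma \ref{test} gives
$$24\int_M|W_+|^2d\mu\geq f^2\,\frac{[\omega]^2}{2}=32\pi^2\,\frac{(c_1\cdot[\omega])^2}{[\omega]^2},$$
with equality iff $g$ is K\"ahler and $s$ equals its average $f$. The K\"ahler form of any K\"ahler metric in $[g]$ is harmonic and self-dual, hence a constant multiple of $\omega$. Such a metric is therefore a constant multiple of $g$, and the equality statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The reverse Cauchy-Schwarz inequality gives $(c_1\cdot[\omega])^2\geq c_1^2\,[\omega]^2$, with equality iff $c_1$ is proportional to $[\omega]$. Now apply Theorem \ref{A}. A K\"ahler metric of constant scalar curvature has harmonic Ricci form, so it is Einstein iff $c_1$ is proportional to $[\omega]$.
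\end{proof}

\section{Einstein Metrics and Moment Polygons}\label{toric}

Let $T^2=\RR^2/2\pi\ZZ^2$ act on a toric del Pezzo surface $M$. The torus acts trivially on cohomology, so an invariant conformal class of symplectic type has an invariant almost-K\"ahler representative $(g,\omega)$.

We recall the standard description of its moment map $m:M\to\RR^2$ \cite{delzant}. The image is a convex polygon $P$, and $m$ pushes $d\mu$ forward to $4\pi^2$ times area measure. List the vertices $v_j$ counterclockwise, and let $e_j\in\ZZ^2$ be the primitive vector pointing from $v_j$ to $v_{j+1}$. Then $\det(e_{j-1},e_j)=1$. Let $d\lambda$ be the length measure on the $j$th edge for which $e_j$ has length $1$. This edge is the image of an invariant symplectic sphere $C_j$, whose area is $2\pi$ times the $\lambda$-length of the edge. At the fixed point over $v_j$, the isotropy weights are $-e_{j-1}$ and $e_j$, and in unitary normal coordinates
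\begin{equation}\label{local}
m=v_j-\tfrac12|z_1|^2e_{j-1}+\tfrac12|z_2|^2e_j+O(|z|^3).
\end{equation}

We also use three published facts.
\begin{enumerate}
\item[(i)] Every invariant almost-K\"ahler metric and every affine function $u$ satisfy
\begin{equation}\label{boundary}
\int_M(u\circ m)\,\varsigma\,d\mu=8\pi^2\int_{\partial P}u\,d\lambda .
\end{equation}
This is due to Donaldson \cite[Lemma 3.3.5]{don} in the K\"ahler case, and to Lejmi \cite{lejmi} in general.
\item[(ii)] An invariant K\"ahler metric is extremal iff $s$ is an affine function of $m$ \cite{abreu}. Two invariant extremal K\"ahler metrics whose polygons agree up to translation are isometric \cite{guan}.
\item[(iii)] Let $h$ be a Hermitian Einstein metric on a compact complex surface. If $h$ is not K\"ahler, its scalar curvature is a positive constant $\kappa$, and after rescaling $h=s^{-2}g$, where $g$ is an extremal K\"ahler metric with non-constant scalar curvature $s>0$ \cite{derd,lebhem}.
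\end{enumerate}

\begin{lem}\label{fan}
Let $\omega$ and $\omega'$ be invariant symplectic forms on $M$. After possibly changing the sign of $\omega'$, their polygons have the same primitive edge vectors $e_j$.
\end{lem}

\begin{proof}
The spheres $C_j$ make up the set of points with non-trivial stabilizer, so they do not depend on the form. Adjacent spheres meet positively for either form. Hence $\omega$ and $\omega'$ induce the same orientation on every $C_j$, or opposite orientations on every $C_j$. We may arrange the former, and then the isotropy weights agree.
\end{proof}

Now suppose that the metric $h$ of Theorem \ref{C} is not K\"ahler. Write $h=s^{-2}g$ as in (iii), and let $P$ be the polygon of $g$. By (ii), we can choose affine coordinates $(x,y)$ on the plane such that $x\circ m=s$ and $dx\wedge dy$ is the standard area form. In these coordinates, write $e_j=(a_j,b_j)$ and $s_j=x(v_j)$. Then
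$$a_{j-1}b_j-a_jb_{j-1}=1 ,$$
and $P$ projects onto an interval $[s_-,s_+]\subset(0,\infty)$ of the $x$-axis.

The conformal change formula for scalar curvature reads
$$\kappa=s^3+6s\,\Delta s-12|\nabla s|^2,\qquad \Delta=\mathrm{tr}\,\nabla^2 ,$$
an identity familiar from \cite{derd}. At the fixed point over $v_j$, equation \eqref{local} gives $\nabla s=0$ and $\Delta s=2(a_j-a_{j-1})$. Thus
\begin{equation}\label{vertex}
s_j^3+12(a_j-a_{j-1})s_j=\kappa\qquad\text{for every } j .
\end{equation}
For any polygon $P'$ with edge vectors $e_j$, set
$$\mathcal L(P')=4\int_{\partial P'}x\,d\lambda-\int_{P'}x^2\,dx\,dy .$$

\begin{prop}\label{polygon}
Let $P'$ be a convex polygon with the same primitive edge vectors as $P$, and with the same projection $[s_-,s_+]$. Let $x_j$ be the $x$-coordinate of its $j$th vertex. Then $\mathcal L(P')\geq\mathcal L(P)$, with equality only if $x_j=s_j$ for all $j$.
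\end{prop}

\begin{proof}
If $a_{j-1}a_j\leq0$, the $j$th vertex is leftmost in both polygons or rightmost in both, so $x_j=s_j$.

By Green's theorem, $\int_{P'}x^2dx\,dy=\frac13\oint_{\partial P'}(x^3-\kappa)\,dy$. Along the $j$th edge, $dx=a_j\,d\lambda$ and $dy=b_j\,d\lambda$. That edge therefore contributes $\int p_j(x)\,d\lambda$ to $\mathcal L(P')$, where
$$p_j(x)=4x-\tfrac13b_j(x^3-\kappa).$$
If $a_j=0$, then $x=s_j$ along the edge and $a_{j-1}b_j=1$. Equation \eqref{vertex} gives $p_j(s_j)=0$, so the edge contributes nothing. If $a_j\neq0$, it contributes $G_j(x_{j+1})-G_j(x_j)$, where $G_j$ is a primitive of $p_j/a_j$. Collecting terms by vertices, we find that
$$\mathcal L(P')-\mathcal L(P)=\sum_{j:\ a_{j-1}a_j>0}\big[H_j(x_j)-H_j(s_j)\big],\qquad H_j=G_{j-1}-G_j .$$
Using \eqref{vertex} once more,
$$3a_{j-1}a_j\,H_j'(x)=x^3+12(a_j-a_{j-1})x-\kappa=(x-s_j)\Big(x^2+s_jx+\frac{\kappa}{s_j}\Big).$$
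The last factor is positive for $x>0$. Each $H_j$ in the sum thus has its unique minimum on $(0,\infty)$ at $s_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $(g',\omega')$ be an invariant almost-K\"ahler structure with moment map $m'$ and polygon $P'$, and choose the sign of $\omega'$ as in Lemma \ref{fan}.

Suppose first that $h$ is not K\"ahler. Rescale $(g',\omega')$ and translate $m'$ so that $P'$ projects onto $[s_-,s_+]$. Then $f=x\circ m'$ is positive. Lemma \ref{test}, formula \eqref{boundary} and Proposition \ref{polygon} give
$$24\int_M|W_+|^2_{g'}\,d\mu_{g'}\geq4\pi^2\mathcal L(P')\geq4\pi^2\mathcal L(P)=24\int_M|W_+|^2_g\,d\mu_g ,$$
where the last step is the equality case of Lemma \ref{test} for $g$, with $f=s$. So $[h]=[g]$ is a minimizer.

If equality holds, $g'$ is K\"ahler with scalar curvature $x\circ m'$, and so is extremal. Also $x_j=s_j$ for all $j$, so corresponding non-vertical edges of $P$ and $P'$ have equal lengths. Hence $P'$ is a translate of $P$, except possibly when there are two vertical edges. In that case, the vertical slices of $P'$ and $P$ differ in length by a constant $\delta$. Apply \eqref{boundary} to both metrics, with $u=x-\frac12(s_-+s_+)$. The right sides agree, since $u$ takes opposite values on the two vertical edges and their $\lambda$-lengths change by equal amounts. The left sides differ by
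$$4\pi^2\delta\int_{s_-}^{s_+}xu\,dx=\frac{\pi^2}{3}\,\delta\,(s_+-s_-)^3 ,$$
so $\delta=0$. In every case $P'$ is a translate of $P$, and $g'$ is isometric to $g$ by (ii).

Now suppose that $h$ is K\"ahler. By Theorem \ref{B}, $[h]$ is a minimizer, and $[g']$ is a minimizer only if $g'$ is K\"ahler-Einstein. Both Einstein constants are positive by Theorem \ref{A}, and we rescale them to be $1$. By adjunction, $C_j$ then has area $2\pi(2+C_j\cdot C_j)$ for either metric. The two polygons therefore agree up to translation, and (ii) applies again.
\end{proof}

\section{Remarks and Prospects}

Some input from the smooth structure is unavoidable in \S\ref{dp}. Catanese and LeBrun \cite{cl} found a K\"ahler-Einstein metric of negative scalar curvature on a manifold homeomorphic to $\CP_2\#8\overline{\CP}_2$. On that manifold, both Proposition \ref{sign} and the last clause of Theorem \ref{A} fail. Theorem \ref{C}, on the other hand, needs no gauge theory, because \eqref{boundary} with $u=1$ already shows that $c_1\cdot[\omega]>0$.

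Our argument bypasses the intermediate toric estimate of \cite[Theorem 3]{leb}, which gives a separate bound for each symplectic class, and we have not reproved it. It does recover the uniqueness of the invariant Hermitian Einstein metric \cite{lebuniq}, since any two such metrics are both minimizers. Li and Sun \cite[\S7]{lisun} have recently studied uniqueness of toric conformally K\"ahler Einstein metrics by varying the moment polygon, also using the conformal scalar curvature formula. We claim no priority for this by-product.

The conjecture of \cite{leb} that these Einstein metrics minimize $\mathscr W$ among {\em all} conformal classes lies beyond the present method. For the two non-K\"ahler examples, it is open even among classes of positive Yamabe constant; see \cite{lai}.

\end{document}
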